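# On the Automorphisms and Real Forms of Quantum W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all automorphisms and all real forms of the universal quantum W-algebra $\mathcal W^k(\mathfrak g,f)$, for every simple Lie algebra $\mathfrak g$, every nilpotent element $f$ and every non-critical level $k$. If $f$ is not principal, each automorphism comes from an automorphism of $\mathfrak g$ fixing the $sl(2)$ triple. Real forms then exist only for real $k$, and they correspond bijectively to embeddings of $sl(2,\mathbb R)$ in real forms of $\mathfrak g$. If $f$ is principal, the linear and antilinear automorphisms are the symmetries of a Coxeter graph labelled by central charges. Feigin–Frenkel duality then supplies further real forms, and we prove that there are no others. We make the classification explicit in rank two and for the classical algebras.

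## 1 Introduction

Hamiltonian reduction attaches an extended conformal algebra to each embedding of $sl(2)$ in a simple Lie algebra $\mathfrak g$. For integral embeddings the classical version is the symmetry of a Toda theory, which is in general non-abelian [2]. The quantum version is a vertex algebra $\mathcal W^k(\mathfrak g,f)$ depending on a level $k$ [3]. It is defined over the complex numbers, so a real form must be chosen before one can say which fields are hermitian.

Evans and Madsen [1] showed that a real form of $\mathfrak g$ containing the embedded $sl(2,\mathbb R)$ gives a real Toda theory and a real form of its W-algebra. They listed such forms when $\mathfrak g$ is classical and the embedding is integral and principal in a simple regular subalgebra. Their identification of real forms of the W-algebra with real embeddings rests on the vacuum preserving algebra [4], which recovers $\mathfrak g$ from the classical brackets. That argument does not apply to the quantum algebra at a fixed level.

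Our aim is to classify the real forms of the quantum algebra itself. We allow any simple $\mathfrak g$, any integral or half-integral embedding, and any complex $k\neq-h^\vee$. The results are as follows.

- For a non-principal embedding, every linear or antilinear automorphism is induced from $\mathfrak g$, with no exceptional levels (Theorem 2). Real forms exist exactly when $k$ is real, and are then in bijection with real embeddings (Theorem 4).
- For a principal embedding this correspondence fails, and we find all the exceptions (Theorems 3 and 5). They occur on a circle of complex levels, and at two real levels in types $B_2$, $G_2$ and $F_4$.
- The real forms can be listed explicitly (Sections 5 and 6). Some are absent from [1]. One of them answers, in the negative, the question raised there of whether the real zero-grade subalgebra and centralizer determine the real form.

Earlier work on the quantum algebras mainly constructs automorphisms. Kac, Möseneder Frajria and Papi [5] proved that a conjugation of $\mathfrak g$ fixing the triple descends to the W-algebra at real level; linear automorphisms are treated in [8]. For principal embeddings, Honecker [6], following Ho-Kim and Zheng, conjectured that at generic central charge there are only diagram automorphisms, and checked this in low rank. Theorem 3 proves this and settles every non-generic non-critical level as well. Fasquel [7] obtained the automorphisms for the subregular embedding in $sp(4)$ from explicit operator products. We know of no earlier proof of completeness for general $(\mathfrak g,f)$.

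The classification of real nilpotent orbits is well known [9,10], and we use it as it stands. What is new here is that it classifies the real forms of the quantum algebra, together with the list of cases where it does not.

The paper is arranged as follows. Section 2 recalls the facts about reduction that we need. Section 3 determines the automorphisms, and Section 4 deduces the real forms. Section 5 treats rank two and Section 6 the classical algebras. Section 7 contains some final remarks. Two geometric lemmas are proved in the appendix.

## 2 W-algebras and Quantum Hamiltonian Reduction

### 2.1 $sl(2)$ embeddings and slices

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with adjoint group $G$, Cartan subalgebra $\mathfrak h$ and Weyl group $W$. We identify $\mathfrak g$ with $\mathfrak g^*$ by the invariant form for which long roots have $(\alpha|\alpha)=2$. The lacing number is $\ell\in\{1,2,3\}$. Throughout,
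$$\kappa=k+h^\vee\neq0 .$$

Fix an $sl(2)$ triple $(e,h,f)$, and grade $\mathfrak g=\bigoplus\mathfrak g_j$ by $\frac12\mathrm{ad}\,h$. The embedding is *integral* if only integer grades occur. Let $\widetilde C$ be the group of linear and antilinear automorphisms of $\mathfrak g$ fixing $e,h,f$. Let $C$ be its linear subgroup, with Lie algebra $\mathfrak g^\natural$. Every nilpotent orbit meets the split real form, so $\widetilde C$ contains an antilinear element $\tau_0$.

The Slodowy slice $S=f+\mathfrak g^e$ is contracted to $f$ by the action
$$t\cdot y=t^2\,\mathrm{Ad}\,\gamma(t)\,y,\qquad \gamma(t)=t^h .$$
A function scaling as $t^{2d}$ is said to have weight $d$. The linear coordinates $u^a$ on $S$ have weights at least 1, and the Poisson bracket of $S$ lowers weights by 1. We need three standard facts [11,12].

**(S1)** The symplectic leaves of $S$ are the components of its intersections with adjoint orbits, with the restricted Kirillov–Kostant form.

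**(S2)** The adjoint quotient $\chi:S\to\mathfrak c=\mathfrak h/W$ is flat and surjective. Its smooth locus is the set $S^\circ$ of regular elements. The complement of $S^\circ$ has codimension at least 3 in $S$, and at least 2 in each fibre.

**(S3)** For $N=\exp\mathfrak g_{>0}$, the action map $N\times S\to f+\mathfrak g_{\geq-1/2}$ is an isomorphism.

### 2.2 The quantum algebra and its symbols

Write $\mathcal W=\mathcal W^k(\mathfrak g,f)$ for the universal W-algebra, with the conformal vector $L$ of the above grading. All maps between W-algebras are required to preserve conformal weights. The automorphisms we find all fix $L$, so imposing that stronger condition changes nothing.

The BRST construction is functorial. Thus $C$ acts on $\mathcal W$, and antilinear elements of $\widetilde C$ give antilinear isomorphisms $\mathcal W^k\to\mathcal W^{\bar k}$ [5]. These maps fix $L$.

Every vertex algebra has a canonical decreasing filtration $F^p$, which counts derivatives [13]. It satisfies
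$$F^p{}_{(n)}F^q\subset F^{p+q-n}\qquad(n\geq0),$$
and these products make the associated graded space a Poisson vertex algebra. We call its bracket the *first bracket*. The class of an element in the graded space is its *symbol*.

**(W1)** The algebra $\mathrm{gr}\,\mathcal W$ is the algebra $\mathbb C[J_\infty S]$ of differential polynomials in the $u^a$, graded by the number of derivatives. Its first bracket is $\{u^a{}_\lambda u^b\}=\{u^a,u^b\}$ [3,14]. In particular $\mathrm{gr}^0\mathcal W=\mathbb C[S]$, with the natural action of $C$.

**(W2)** The centre of the first bracket is $Z=\mathbb C[J_\infty\mathfrak c]$, the algebra of differential polynomials in the basic invariants of $\mathfrak g$ [15].

The action of $C$ on $S$ is faithful, since $\mathfrak g^e$ generates $\mathfrak g$ under $\mathrm{ad}\,f$. So $C$ acts faithfully on $\mathcal W$.

### 2.3 Free fields

Let $\pi$ be the Heisenberg algebra with fields $\phi^1,\dots,\phi^r$, whose symbols are orthonormal coordinates on $\mathfrak h$, and with
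$$\phi^i(z)\phi^j(w)\sim\kappa\,\delta^{ij}/(z-w)^2 .$$

**(W3)** The Miura map, followed by the Wakimoto realization of $\mathfrak g_0$, is a homomorphism $\mathcal W\to\pi\otimes\mathcal F$, where $\mathcal F$ is a $\beta\gamma$ system [3,16]. On symbols it restricts to the usual inclusion $Z\subset\mathbb C[J_\infty\mathfrak h]$.

To see the last assertion, recall that on $\mathrm{gr}^0$ the Miura map restricts an $N$-invariant function on $f+\mathfrak g_{\geq-1/2}$ to $f+\mathfrak g_{-1/2}+\mathfrak g_0$. An invariant polynomial on $\mathfrak g$ has the same value at $f+y_{-1/2}+y_0$ as at $y_0$. The Wakimoto map evaluates it on conjugates of elements of a Borel subalgebra of $\mathfrak g_0$, where it depends only on the Cartan component.

For principal $f$ the factor $\mathcal F$ is absent, and $\mathcal W\subset\pi$. For each root $\alpha$ set
$$\kappa_\alpha=\frac{2\kappa}{(\alpha|\alpha)},\qquad c_\alpha=13-6\left(\kappa_\alpha+\kappa_\alpha^{-1}\right).\tag{1}$$

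**(W4)** Let $f$ be principal and $\alpha$ simple. Rescale the fields $\phi^i$ to have level one, and take $\phi^1$ along $\alpha$. Then $\mathcal W$ lies in the subalgebra generated by $\phi^2,\dots,\phi^r$ and a Virasoro field
$$T=\tfrac12(\phi^1)^2+Q\,\partial\phi^1,\qquad 1-12Q^2=c_\alpha .$$
This is parabolic induction to the Levi subalgebra of $\alpha$ [16, Theorem A].

**(W5)** The principal W-algebras of $\mathfrak g$ and of its Langlands dual are isomorphic whenever $\ell\kappa\kappa^L=1$. The isomorphism identifies their images in the Heisenberg algebra, and matches the direction of $\alpha$ with that of $\alpha^\vee$. This is Feigin–Frenkel duality, which holds at all non-critical levels [17].

## 3 Automorphisms

### 3.1 The bracket of Casimirs

On $Z$ the first bracket vanishes, so the next order in the filtration is well defined. This is the device used by Hayashi at the critical level [18].

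Let $a\in F^p$ and $b\in F^q$ have symbols $z,z'\in Z$. For $n\geq0$ we have $a_{(n)}b\in F^{p+q-n+1}$. Denote its class in $\mathrm{gr}^{p+q-n+1}$ by $z_{[n]}z'$. The *second bracket* is $\sum_n\frac{\lambda^n}{n!}z_{[n]}z'$.

**Lemma 1.** *The second bracket depends only on $z,z'$ and takes values in $Z[\lambda]$. It is the restriction to $Z$ of the Poisson vertex bracket $\{\phi^i{}_\lambda\phi^j\}=\kappa\delta^{ij}\lambda$ on $\mathbb C[J_\infty\mathfrak h]$. In particular*
$$P_{[1]}P'=\kappa\,(dP|dP'),\qquad P,P'\in\mathbb C[\mathfrak c].\tag{2}$$

*Proof:* Changing $a$ by $c\in F^{p+1}$ changes $a_{(n)}b$ by $c_{(n)}b$. This lies in $F^{p+q-n+2}$ because $z'$ is central. The same applies to $b$.

For $c\in F^s$ and $m\geq0$ we have
$$c_{(m)}(a_{(n)}b)=a_{(n)}(c_{(m)}b)+\sum_j\binom mj(c_{(j)}a)_{(m+n-j)}b .$$
Each term on the right involves two products with an element of central symbol, so it lies in $F^{s+p+q-m-n+2}$. This says that $z_{[n]}z'$ is central.

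By (W3) we may now compute in $\pi$. Single contractions give the stated bracket, and multiple contractions lie deeper in the filtration. □

**Lemma 2.** *Let $\psi:\mathcal W^k(\mathfrak g,f)\to\mathcal W^{k'}(\mathfrak g,f)$ be a linear isomorphism. There is $A\in GL(\mathfrak h)$ normalizing $W$ such that $\psi$ acts on $\mathbb C[\mathfrak c]$ by $P\mapsto P\circ A$, and*
$$(A\mu|A\mu)=(\kappa/\kappa')\,(\mu|\mu),\qquad\mu\in\mathfrak h.\tag{3}$$

*Proof:* The map $\psi$ preserves $\mathbb C[\mathfrak c]$ and the operation (2). The induced automorphism of $\mathfrak c$ therefore carries one of the contravariant metrics $\kappa(dP|dP')$, $\kappa'(dP|dP')$ to the other.

These metrics are non-degenerate exactly away from the image of the walls. There they are flat, with the linear functions on $\mathfrak h$ as flat coordinates. A local lift of the automorphism to $\mathfrak h$ is thus an affine map $A$, and it is linear because it commutes with dilations. It satisfies (3).

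The formula $P\mapsto P\circ A$ holds on an open set, and hence everywhere. Since $A$ preserves $\mathbb C[\mathfrak h]^W$, it normalizes $W$. □

### 3.2 Automorphisms and their symbols

An automorphism might conceivably change the generators only by terms containing derivatives. We now show that this cannot happen.

**Theorem 1.** *An automorphism of $\mathcal W$ which acts trivially on $\mathbb C[S]$ is the identity.*

*Proof:* Such an automorphism $\sigma$ is trivial on $\mathrm{gr}\,\mathcal W$, by (W1). Suppose that $\sigma\neq1$. Let $p\geq1$ be the largest integer with $(\sigma-1)F^n\subset F^{n+p}$ for all $n$. Then $\sigma-1$ induces a non-zero map $D$ on $\mathrm{gr}\,\mathcal W$, which preserves weights, adds $p$ derivatives and commutes with $\partial$.

Expand $\sigma(a_{(n)}b)=(\sigma a)_{(n)}(\sigma b)$ in $\sigma-1$. The quadratic term lies $p$ steps deeper than the linear terms. Hence $D$ is a derivation of the product and of the first bracket. It therefore preserves $Z$, and by the same expansion it is a derivation of the second bracket.

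*Step 1: $D$ vanishes on $Z$.* The map $\mathfrak h\to\mathfrak c$ is étale away from the walls. So $D|_Z$ extends uniquely to a $W$-equivariant derivation, commuting with $\partial$, of the differential polynomials in the $\phi^i$ with the roots inverted. The extension preserves the bracket of Lemma 1, because it does so on the basic invariants, whose Jacobian is now invertible. With $Y^i=D\phi^i$ this gives
$$\{Y^i{}_\lambda\phi^j\}+\{\phi^i{}_\lambda Y^j\}=0.\tag{4}$$

Fix a root $\alpha$ and take $\phi^1$ proportional to it. Let $\mathcal A$ be the ring of polynomials in the $\partial^n\phi^i$, $n\geq1$, whose coefficients are rational functions on $\mathfrak h$ with no pole along $\phi^1=0$. Near a general point of this wall, $(\phi^1)^2,\phi^2,\dots,\phi^r$ are coordinates on $\mathfrak c$. Since $DZ\subset Z$, it follows that
$$\phi^1Y^1\in\mathcal A,\qquad Y^j\in\mathcal A\quad(j\geq2).$$
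For $j\geq2$, equation (4) now shows that
$$\kappa\sum_{n\geq0}\lambda^{n+1}\frac{\partial Y^1}{\partial(\partial^n\phi^j)}=\{\phi^j{}_\lambda Y^1\}=-\{Y^j{}_\lambda\phi^1\}\in\mathcal A[\lambda].$$

So the residue $\phi^1Y^1|_{\phi^1=0}$ is independent of $\phi^2,\dots,\phi^r$ and their derivatives. It has weight 2, and is therefore a constant multiple of $\partial\phi^1$. But $\phi^1Y^1=\frac12D((\phi^1)^2)$ is even under the reflection in $\alpha$, while $\partial\phi^1$ is odd. The residue must vanish.

This holds at every wall, so each $Y^i$ is a polynomial. It has weight 1 and each of its terms contains a derivative. Hence $Y^i=0$.

*Step 2: $D=0$.* Write $Du^a=\sum_M M\,\xi_M(u^a)$. Here $M$ runs over the monomials in the $\partial^nu^b$, $n\geq1$, containing $p$ derivatives, and $\xi_M$ is a polynomial vector field on $S$. The weight of $\xi_M$ is minus that of $M$, and so is negative. By Step 1, $\xi_M$ is tangent to the fibres of $\chi$.

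We use the slice analogue of a theorem of Dixmier [19]. By (S1) and (S2), the Poisson tensor gives an exact sequence on $S^\circ$:
$$0\to\mathcal O^{\oplus r}\to\Omega^1\to T_{S^\circ/\mathfrak c}\to0 .$$
The complement of $S^\circ$ in the affine space $S$ has codimension at least 3. Thus $H^1(S^\circ,\mathcal O)=0$, and forms on $S^\circ$ extend to $S$. It follows that $\xi_M$ is the image of a polynomial 1-form on $S$.

Such forms have weights at least 1, so their images have weights at least 0. Hence every $\xi_M$ vanishes, contradicting $D\neq0$. □

### 3.3 Non-principal embeddings

Let $X=S^\circ\times_{\mathfrak c}\mathfrak h$. A point $(y,\mu)$ of $X$ determines a unique Borel subalgebra containing $y$, so $X$ maps to the flag variety. Pulling back Chern classes of line bundles gives a linear map
$$\varpi:\mathfrak h\cong\mathfrak h^*\to H^2(X,\mathbb C),$$
which takes the root lattice to integral classes. This is the period map familiar from [20].

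In the next two lemmas, primes refer to a second triple in $\mathfrak g$, and $\Phi:S\to S'$ is a Poisson isomorphism preserving weights. Their proofs are in the appendix.

**Lemma 3.**

*(i) The map $\mathrm{Pic}\,X\to H^2(X,\mathbb C)$ is injective.*

*(ii) If $\Phi$ covers the automorphism of $\mathfrak c$ induced by a linear map $A$ normalizing $W$, then $(\Phi\times A)^*\varpi'(A\mu)=\varpi(\mu)$ for all $\mu\in\mathfrak h$.*

*(iii) If $f$ is not principal, then $\varpi$ is injective.*

**Lemma 4.** *If $\Phi$ covers the identity of $\mathfrak c$, then it is the restriction of an element of $G$ carrying $(e,h,f)$ to $(e',h',f')$.*

**Theorem 2.** *Let $f$ be non-principal and $k\neq-h^\vee$. Then $\mathrm{Aut}\,\mathcal W^k(\mathfrak g,f)=C$. Antilinear automorphisms exist if and only if $k$ is real. In that case the group of all linear and antilinear automorphisms is $\widetilde C$.*

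*Proof:* Composing an antilinear automorphism with $\tau_0$ gives a linear isomorphism $\mathcal W^k\to\mathcal W^{\bar k}$. So it suffices to show that a linear isomorphism $\psi:\mathcal W^k\to\mathcal W^{k'}$ forces $k'=k$ and lies in $C$.

On $\mathbb C[S]$ the map $\psi$ is pull-back by a Poisson automorphism $\Phi$ of $S$, which covers the map $A$ of Lemma 2. By Lemma 3(iii), the $\mu\in\mathfrak h$ for which $\varpi(\mu)$ is integral form a full lattice in the rational span of the roots. By Lemma 3(ii), $A$ maps this lattice onto itself. Thus $A$ is rational and $\det A=\pm1$.

Equation (3) shows that $\kappa/\kappa'$ is a positive number whose $r$-th power is 1. Hence $k'=k$ and $A$ is an isometry.

Since $A$ normalizes $W$, it sends a root $\alpha$ to $t\beta$, with $\beta$ a root and $t$ rational. The number $t^2=(\alpha|\alpha)/(\beta|\beta)$ belongs to $\{1,2^{\pm1},3^{\pm1}\}$, so $t=\pm1$. Thus $A$ permutes the roots, and extends to an automorphism $b$ of $\mathfrak g$.

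The map $b^{-1}\Phi$ goes from $S$ to the slice of the triple $b^{-1}(e,h,f)$, and covers the identity of $\mathfrak c$. By Lemma 4 it is the restriction of some $g\in G$ carrying the first triple to the second. Then $bg\in C$ and $\Phi=bg|_S$. By Theorem 1, $\psi$ is the automorphism induced by $(bg)^{-1}$. □

### 3.4 Principal embeddings

Now let $f$ be principal. The Poisson bracket of $S$ vanishes and $\varpi=0$, so we need a different invariant. We shall recover each number $c_\alpha$ from the products of $\mathcal W$.

Use the fields of level one from (W4) to identify $\mathrm{gr}^0\mathcal W$ with $\mathbb C[\mathfrak h]^W$. The metric (2) becomes $(dP|dP')$. For $a\in\mathcal W$, write $a(y)$ for the value at $y\in\mathfrak h$ of its class in $\mathrm{gr}^0\mathcal W$. Set
$$P=\prod_{\alpha>0}\alpha^2,\qquad R=(dP|dP)/P .$$
Both are invariant polynomials.

**Lemma 5.** *Let $y$ lie on the wall of $\alpha$ and on no other wall. There is an $a\in\mathcal W$ with symbol $P$ such that $(a_{(2)}b)(y)=0$ for all $b\in\mathcal W$. Every such $a$ satisfies*
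$$c_\alpha=8\,(a_{(3)}a)(y)/R(y)^2 .$$

*Proof:* After applying an element of $W$ we may take $\alpha$ simple. Choose coordinates as in (W4), and write $\partial_i=\partial/\partial\phi^i$. Then $dP(y)=0$, and the only non-zero second derivative of $P$ at $y$ is
$$v=\partial_1^2P(y)=\tfrac12R(y).$$

Any $a$ with symbol $P$ has the form
$$a=P(\phi)+\sum_iP_i(\phi)\,\partial\phi^i\pmod{F^2\pi}.$$
Modulo $F^2\pi$, normal ordering agrees with multiplication of differential polynomials, since every contraction produces at least two derivatives. By (W4), we can also write
$$a=H+H_1\,\partial T+\sum_{j\geq2}H_j\,\partial\phi^j\pmod{F^2\pi},$$
where $H$ and the $H_i$ are polynomials in $T,\phi^2,\dots,\phi^r$. Substitute for $T$ and set $\phi^1=0$. The coefficient of $\partial\phi^1$ is $Q\,\partial H/\partial T$, while $\partial_1^2P=\partial H/\partial T$. Therefore $P_1(y)=Qv$.

Let $b$ have symbol $P'$. Wick's theorem and $dP(y)=0$ give
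$$(a_{(2)}b)(y)=-2\sum_iP_i(y)\,\partial_iP'(y),$$
$$(a_{(3)}a)(y)=\tfrac12\sum_{i,j}\big(\partial_i\partial_jP(y)\big)^2-6\sum_iP_i(y)^2=\tfrac12c_\alpha v^2-6\sum_{j\geq2}P_j(y)^2 .$$
Terms of $a$ in $F^2\pi$ could contribute to these poles only by a single contraction against $dP(y)$, so they drop out.

As $P'$ ranges over the invariants, $dP'(y)$ spans the space generated by $d\phi^2,\dots,d\phi^r$. So the condition on $a$ says exactly that $P_j(y)=0$ for $j\geq2$. This can be arranged, because adding $\partial b$ to $a$ adds $\partial_iP'$ to $P_i$. The second formula then gives the result. □

Let $\Gamma$ be the symmetry group of the Coxeter graph, that is, of the Dynkin diagram without its arrows. It equals $\mathrm{Out}\,\mathfrak g$ except for $B_2$, $G_2$ and $F_4$. In those types it is generated by a flip exchanging long and short nodes.

**Theorem 3.** *Let $f$ be principal and $k\neq-h^\vee$. The group of all linear and antilinear automorphisms of $\mathcal W$ is*
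$$\Sigma=\{(n,\epsilon)\in\Gamma\times\{\mathrm{id},\mathrm{conj}\}\ :\ c_{n\alpha}=\epsilon(c_\alpha)\text{ for all simple }\alpha\},$$
*where the linear automorphisms are those with $\epsilon=\mathrm{id}$. In particular $\mathrm{Aut}\,\mathcal W=\mathrm{Out}\,\mathfrak g$, except for $B_2$, $G_2$ and $F_4$ at $\ell\kappa^2=1$, where $\mathrm{Aut}\,\mathcal W=\mathbb Z_2$.*

*Proof:* The metric $(dP|dP')$ has real coefficients. By the proof of Lemma 2, a linear or antilinear automorphism therefore acts on symbols by
$$P'\mapsto\epsilon(P')\circ A,$$
where $\epsilon$ acts on coefficients and $A$ is a complex isometry normalizing $W$.

The maps $A$ and $\bar A$ induce the same automorphism of $W$. By Schur's lemma $A$ is a scalar times a real orthogonal map, and the scalar is $\pm1$. Real orthogonal maps normalizing $W$ permute the chambers, and modulo $W$ they form $\Gamma$. Sending the automorphism to $(A^{-1},\epsilon)$ gives a homomorphism to $\Gamma\times\{\mathrm{id},\mathrm{conj}\}$. It is injective by Theorem 1.

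The polynomials $P$ and $R$ are real and fixed by $A$. Applying Lemma 5 at real points $y$ shows that the image lies in $\Sigma$.

It remains to realize all of $\Sigma$. By (1), two labels agree exactly when their parameters $\kappa_\alpha$ are equal or mutually inverse. These parameters are $\kappa$ for long roots and $\ell\kappa$ for short roots.

The linear elements of $\Sigma$ are therefore the diagram automorphisms, together with the flip when $\ell\kappa^2=1$. The former come from $C$, and the latter from (W5).

Next, $c_\alpha$ is real exactly when $\kappa$ is real or $|\kappa_\alpha|=1$. A long label is the conjugate of a short one exactly when $\ell|\kappa|^2=1$. So $\Sigma$ has antilinear elements precisely when

- $\kappa$ is real, or
- $\mathfrak g$ is isomorphic to its Langlands dual and $\ell|\kappa|^2=1$.

In the first case $\tau_0$ is an antilinear automorphism. In the second we have $\kappa^L=\bar\kappa$, and $\tau_0$ followed by (W5) is one. The antilinear elements form a single coset of the linear subgroup, so all are realized. □

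## 4 Real Forms

A *real form* of $\mathcal W$ is the fixed subalgebra of an antilinear involution preserving $L$. Such an involution specifies the hermitian conjugation of fields [5]. Two real forms are isomorphic exactly when their involutions are conjugate under $\mathrm{Aut}\,\mathcal W$.

### 4.1 Real forms and real embeddings

Let $U$ be a maximal compact subgroup of $C$. Let $z=\exp(\pi i\,\mathrm{ad}\,h)$. This is a central element of $C$ with $z^2=1$, and it is trivial exactly for integral embeddings.

**Theorem 4.** *Let $f$ be non-principal and $k\neq-h^\vee$. If $k$ is not real, then $\mathcal W^k(\mathfrak g,f)$ has no real form. If $k$ is real, the following sets are in bijection:*

*(a) isomorphism classes of real forms of $\mathcal W^k(\mathfrak g,f)$;*

*(b) isomorphism classes of real Lie algebras equipped with an $sl(2)$ triple, whose complexification is isomorphic to $(\mathfrak g;e,h,f)$;*

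*(c) conjugacy classes of elements $a\in U$ with $a^2=z$.*

*Proof:* The first assertion is part of Theorem 2. By that theorem, both (a) and (b) are the set of $C$-conjugacy classes of antilinear involutions in $\widetilde C$.

The passage to (c) is the standard argument behind the Kostant–Sekiguchi correspondence [10], which we recall. Choose a compact conjugation $\theta$ of $\mathfrak g$ with $\theta e=-f$ and $\theta h=-h$. It normalizes $C$. We may take $U=C^\theta$, and then $C=U\exp(i\,\mathrm{Lie}\,U)$.

Put $w=\exp\frac\pi2\mathrm{ad}(e-f)$. This commutes with $\theta$ and with $C$, and $w^2=z$. The map $\nu=w\theta$ belongs to $\widetilde C$, so the antilinear elements of $\widetilde C$ are the $a\nu$ with $a\in C$. Such an element is an involution exactly when $a\,\theta(a)=z$. Conjugation by $b\in C$ replaces $a$ with $ba\,\theta(b)^{-1}$.

Write $a=ue^x$ in polar form. By uniqueness of this form, $a\,\theta(a)=z$ means that $u^2=z$ and $\mathrm{Ad}(u)x=x$. Conjugation by $e^{-x/2}$ then replaces $a$ with $u$.

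Finally, suppose that $u'\theta(b)=bu$ with $u,u'\in U$. Comparing the compact factors of the two sides shows that $u$ and $u'$ are conjugate in $U$. □

For an integral embedding, the objects in (b) are the data from which real Toda actions are built in [1]. So these actions account for all real forms of the quantum algebra when $f$ is not principal.

The weight-one fields of $\mathcal W$ form the Lie algebra $\mathfrak g^\natural$, on which $a\nu$ acts as $a\theta$. Taking $a=1$ gives the following.

**Corollary 1.** *For a non-principal integral embedding and real $k$, the algebra $\mathcal W$ has a real form whose weight-one Lie algebra is compact.*

Theorem 4 applies equally to the exceptional algebras. For example, take a non-principal distinguished nilpotent in $G_2$, $F_4$, $E_7$ or $E_8$. Then $z=1$, and $C$ is one of $1,S_2,S_3,S_4,S_5$ [9]. The number of real forms is respectively $1,2,2,3,3$.

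### 4.2 Real forms from duality

**Theorem 5.** *Let $f$ be principal and $k\neq-h^\vee$.*

*(i) For simply laced $\mathfrak g$, real forms exist exactly when $\kappa$ is real or $|\kappa|=1$. There are then two if $\mathfrak g$ has outer automorphisms, and one otherwise.*

*(ii) For $B_r$ and $C_r$ with $r\geq3$, there is one real form if $\kappa$ is real, and none otherwise.*

*(iii) For $B_2$, $G_2$ and $F_4$, there are two real forms at $\kappa=\pm\ell^{-1/2}$. There is one at every other real $\kappa$, and at every other point of the circle $\ell|\kappa|^2=1$. There are none elsewhere.*

*The real forms not induced from $\mathfrak g$ are those at non-real $\kappa$, together with one of the two at each level $\kappa=\pm\ell^{-1/2}$ in (iii).*

*Proof:* The levels admitting antilinear automorphisms were found in the proof of Theorem 3.

At such a level in case (i), we have $\Sigma=\Gamma\times\mathbb Z_2$ with $\Gamma=1$, $\mathbb Z_2$ or $S_3$. The real forms correspond to the conjugacy classes of elements of $\Gamma$ with square 1.

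In cases (ii) and (iii), $\Sigma$ is a subgroup of $\mathbb Z_2\times\mathbb Z_2$. Each antilinear element is then an involution and forms its own conjugacy class.

Lastly, antilinear elements of $\widetilde C$ act on $\mathcal W$ only for real $k$. For real $k$ we have $\Sigma=\widetilde C$, except at the two levels in (iii), where $\widetilde C$ has index two. □

## 5 Real forms for algebras of rank 2

In this section and the next, $k$ is real whenever $f$ is not principal.

### 5.1 Embeddings in $A_2$

The principal algebra $\mathcal W_3$ has two real forms whenever its central charge is real. For real $k$ they are the forms found in [1].

The half-integral embedding gives the Bershadsky–Polyakov algebra. It has two real forms, coming from $sl(3,\mathbb R)$ and $su(2,1)$.

### 5.2 Embeddings in $B_2$

For the non-principal integral embedding, the vector representation splits as $3+1+1$. Fix the signature $(2,1)$ on the triplet. The two singlets may then have signature $(2,0)$, $(1,1)$ or $(0,2)$. This gives three real forms:
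$$(\mathfrak g_{\mathbb R},\mathfrak g^\natural_{\mathbb R})=(so(4,1),so(2)),\quad(so(3,2),so(1,1)),\quad(so(2,3),so(2)).$$
The third is not listed in [1]. The half-integral embedding has one real form.

The principal algebra has $c=86-60\kappa-30/\kappa$, so its additional real form occurs at $c=86\pm60\sqrt2$. This agrees with the factor $c^2-172c+196$ in the known squared self-coupling of the spin-4 field [23].

### 5.3 Embeddings in $G_2$

For each half-integral embedding we have $C=SL(2)$ and $z=-1$, so there is one real form.

For the non-principal integral embedding, $C=S_3$ and $z=1$. There are thus two real forms, whereas [1] concluded that there is only one. Both come from the split form of $G_2$, and both have zero-grade subalgebra $gl(2,\mathbb R)$ and $\mathfrak g^\natural=0$. Hence the real forms of $\mathfrak g$, $\mathfrak g_0$ and $\mathfrak g^\natural$ together do not determine the real form of the W-algebra.

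The principal algebra has $c=194-168\kappa-56/\kappa$, and its additional real form occurs at $c=194\pm112\sqrt3$.

Involutions of the spin-6 field at $c=-47$ and $c=-516/13$ are recorded in [6]. At these values a primary field of spin 6 has a null descendant, at level four and two respectively. Theorem 3 shows that these involutions do not lift to the universal algebra, in which null fields are retained.

## 6 Embeddings in classical algebras

Let $\mathfrak g$ be $sl_N$ with $N\geq3$, or $so_N$ with $N\geq5$ and $N\neq8$, or $sp_N$. Because of triality, we leave $so_8$ to the uniform description in Theorem 4.

Suppose that $f$ has $m_i$ Jordan blocks of size $i$ in the defining representation. Set $\varepsilon=1$ if every $m_i$ is even, and $\varepsilon=0$ otherwise. For $I$ the set of odd integers, or of even integers, put
$$n_I=\Big\lceil\tfrac12\prod_{i\in I}(m_i+1)\Big\rceil,\qquad n'_I=\varepsilon\,\Big\lceil\tfrac12\prod_{i\in I}\big(\tfrac12m_i+1\big)\Big\rceil .$$

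**Theorem 6.** *For non-principal $f$ and real $k\neq-h^\vee$, the real forms of $\mathcal W^k(\mathfrak g,f)$ are those in the Table. Signatures $(p_i,q_i)$ are taken up to simultaneous reversal. For $su(p,q)$, the odd and the even $i$ may be reversed separately. Where $(p,q)$ appears, $p-q=\sum_{i\text{ odd}}(p_i-q_i)$.*

| $\mathfrak g$ | $\mathfrak g_{\mathbb R}$ | Signatures | $\mathfrak g^\natural_{\mathbb R}$ | Number |
|---|---|---|---|---|
| $sl_N$ | $sl(N,\mathbb R)$ | none | $s(\bigoplus gl(m_i,\mathbb R))$ | $1$ |
| | $su^*(N)$ | none | $s(\bigoplus gl(m_i/2,\mathbb H))$ | $\varepsilon$ |
| | $su(p,q)$ | $p_i+q_i=m_i$, all $i$ | $s(\bigoplus u(p_i,q_i))$ | $n_{\rm odd}\,n_{\rm even}$ |
| $so_N$ | $so(p,q)$ | $p_i+q_i=m_i$, $i$ odd | $\bigoplus_{\rm odd}so(p_i,q_i)\oplus\bigoplus_{\rm even}sp(m_i,\mathbb R)$ | $n_{\rm odd}$ |
| | $so^*(N)$ | $p_i+q_i=m_i/2$, $i$ even | $\bigoplus_{\rm odd}so^*(m_i)\oplus\bigoplus_{\rm even}sp(p_i,q_i)$ | $n'_{\rm even}$ |
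| $sp_N$ | $sp(N,\mathbb R)$ | $p_i+q_i=m_i$, $i$ even | $\bigoplus_{\rm odd}sp(m_i,\mathbb R)\oplus\bigoplus_{\rm even}so(p_i,q_i)$ | $n_{\rm even}$ |
| | $sp(p,q)$ | $p_i+q_i=m_i/2$, $i$ odd | $\bigoplus_{\rm odd}sp(p_i,q_i)\oplus\bigoplus_{\rm even}so^*(m_i)$ | $n'_{\rm odd}$ |

*Proof:* By Theorem 4 we must classify real triples up to all isomorphisms of the real Lie algebra. We follow the classification of real orbits in [9], keeping track of outer automorphisms.

For $so_N$ and $sp_N$, every automorphism comes from an isometry of the defining representation. A real form is therefore given by a real or quaternionic space with a form, which is determined up to a real scalar. For $sl_N$ it is given by a real structure, a quaternionic structure, or a hermitian form. The last is determined up to a real scalar and complex conjugation.

Decompose this space as $\bigoplus V_i\otimes_{\mathbb R}M_i$, where $V_i$ is the irreducible real $sl(2,\mathbb R)$-module of dimension $i$. In the quaternionic case this requires every $m_i$ to be even.

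The invariant form on $V_i$ is skew for even $i$. For odd $i$ it is symmetric, and we give it signature $(\frac{i+1}2,\frac{i-1}2)$. So $M_i$ inherits a form of the original symmetry type for odd $i$, and of the opposite type for even $i$.

Real skew forms and quaternionic skew-hermitian forms are determined by their dimension. The other forms are determined by their signature; a complex skew-hermitian form is first multiplied by $\sqrt{-1}$. The centralizer is the Lie algebra of the isometries of the $M_i$, with a trace condition for $sl_N$.

An overall sign reverses all signatures. Complex conjugation of a hermitian form reverses those with $i$ even. Simultaneous reversal has at most one fixed point, and counting its orbits gives the last column. □

For the partition $(3,1,1)$ in $sl_5$ we obtain four real forms, in agreement with the example in [1]. For $(2m+1,1^{2j})$ in an odd orthogonal algebra, with $j\geq1$, we obtain $2j+1$, where the table in [1] has $2j$. The extra one comes from the split algebra, with $\mathfrak g^\natural_{\mathbb R}=so(j+1,j-1)$.

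## 7 Concluding Remarks

At non-critical level, the real forms of the universal W-algebras of simple Lie algebras have two sources: real embeddings of $sl(2)$, and Feigin–Frenkel duality. The second contributes only for principal embeddings.

Three cases lie outside our results. At the critical level the bracket of Lemma 1 vanishes, and the method does not apply. At levels where the universal algebra is not simple, its simple quotient may have further automorphisms. For Lie superalgebras, one would need substitutes for (W2) and for the regular centralizer used in the appendix.

## Appendix A: Technical Results on Slices

### A.1 Proof of Lemma 3

Let $\mathcal B$ be the flag variety and $\widetilde S=\{(y,\mathfrak b)\in S\times\mathcal B:y\in\mathfrak b\}$. We use the following properties of this simultaneous resolution [11].

- It is smooth, and homotopy equivalent to the Springer fibre $\mathcal B_f$.
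- The map $\widetilde S\to\mathfrak h$, $(y,\mathfrak b)\mapsto y\bmod[\mathfrak b,\mathfrak b]$, is a differentiably trivial fibre bundle.
- The open subset lying over $S^\circ$ is $X$, and its complement has codimension at least 2.

Thus $X$ and $\mathcal B_f$ have the same $H_1$ and $H^2$. Also $H_1(\mathcal B_f,\mathbb Z)=0$, since Springer fibres have no odd integral homology [21].

(i) Since $H_1(X,\mathbb Z)=0$, the group $H^2(X,\mathbb Z)$ is torsion free. Choose a smooth projective compactification $\bar X$. Its first homology is a quotient of that of $X$, so it vanishes too. Hence $\mathrm{Pic}\,\bar X$ injects into $H^2(\bar X,\mathbb Z)$.

A line bundle on $X$ with zero Chern class extends to $\bar X$. The Chern class of the extension is an integral combination of boundary divisors. The extension is therefore the line bundle of that combination, and is trivial on $X$.

(ii) For regular $\mu$, the fibre of $X$ over $\mu$ is $X_\mu=S\cap G\mu$. It is also the fibre of $\widetilde S$, so the restriction $H^2(X,\mathbb C)\to H^2(X_\mu,\mathbb C)$ is an isomorphism.

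The Kirillov–Kostant class of $G\mu$ is a fixed non-zero multiple of the class $\mu\in\mathfrak h^*=H^2(\mathcal B,\mathbb C)$. By (S1), the symplectic class of $X_\mu$ is that multiple of $\varpi(\mu)|_{X_\mu}$.

The map $\Phi$ preserves the smooth locus of $\chi$, and maps $X_\mu$ symplectically onto $X'_{A\mu}$. This proves the formula for regular $\mu$, and linearity gives it for all $\mu$.

(iii) Apply (ii) with $\Phi=1$ and $A\in W$. This shows that $\ker\varpi$ is $W$-stable. If $f$ is not principal, $\mathcal B_f$ is projective of positive dimension, so an ample class on $\mathcal B$ restricts to it non-trivially. Hence $\varpi\neq0$, and the irreducibility of $\mathfrak h$ gives $\ker\varpi=0$. □

### A.2 Proof of Lemma 4

Let $H$ be the Cartan torus of $G$. Since $G$ is adjoint, the simple roots $\alpha_i$ are a basis of its characters. Let $X_i\subset X$ be the divisor $\alpha_i=0$.

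*Invertible functions on $X$ and on $X_i$ are constant.* For a linear subspace $E\subset\mathfrak h$, the scheme $S\times_{\mathfrak c}E$ is a complete intersection. By (S2) it is smooth outside codimension 2, and so it is normal. It is also a positively graded cone. An invertible function on $S^\circ\times_{\mathfrak c}E$ therefore extends to the cone, and is constant.

*The torsor.* The centralizers of regular elements descend to a smooth commutative group scheme $J$ over $\mathfrak c$. We use its description by Donagi–Gaitsgory and Ngô [22]. For a scheme $V$ over $\mathfrak c$, the group $J(V)$ consists of the $W$-equivariant maps
$$j:V\times_{\mathfrak c}\mathfrak h\to H$$
such that $\alpha(j)=1$ at all points of the wall of $\alpha$, for each root $\alpha$. The identification sends an element centralizing $y$ to its image in the Cartan quotient of each Borel subgroup whose Lie algebra contains $y$.

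Regular elements with the same image in $\mathfrak c$ are conjugate. Hence
$$\mathcal P=\{(y,g)\in S^\circ\times G:\ \mathrm{Ad}(g)y=\Phi(y)\}$$
is a $J$-torsor over $S^\circ$. We shall show that it has exactly one section.

Let $\mathcal T$ and $\mathcal T'$ be the $H$-torsors on $X$ and $X'$ pulled back from $G/[B,B]\to G/B$. An element $g\in\mathcal P_y$ carries the Borel subalgebra of $(y,\mu)$ to that of $(\Phi y,\mu)$. So the $H$-torsor on $X$ induced by $\mathcal P$ is $\mathrm{Isom}(\mathcal T,(\Phi\times1)^*\mathcal T')$. By Lemma 3(i) and (ii) it is trivial. Choose a section $q$.

*Existence.* Take an étale cover $V_a$ of $S^\circ$ with sections $p_a$ of $\mathcal P$. Write $q=p_aj_a$, with $j_a:V_a\times_{\mathfrak c}\mathfrak h\to H$. On overlaps the ratios $j_aj_b^{-1}$ belong to $J$.

It follows that the functions $\alpha_i(j_a)$ glue to an invertible function on $X_i$, which must be constant. After multiplying $q$ by an element of $H$, we may assume that this constant is 1 for every $i$.

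For the simple reflection $s_i$, the maps
$$x\mapsto j_a(s_ix)\,\big(s_ij_a(x)\big)^{-1}$$
likewise glue to a map $X\to H$, which is again constant. On $X_i$ its value is $\alpha_i^\vee(\alpha_i(j_a))=1$. So each $j_a$ is $W$-equivariant. The wall condition holds for the simple roots, and hence for all roots.

Thus $j_a\in J(V_a)$, and the $p_aj_a$ glue to a section $g:S^\circ\to G$ of $\mathcal P$. By (S2), and since $G$ is affine, $g$ extends to $S$.

*Uniqueness.* Two sections differ by a map $X\to H$. This map is constant, and every $\alpha_i$ equals 1 on it. So it is trivial.

*Conclusion.* Since $\Phi$ commutes with the contracting actions, $y\mapsto\gamma'(t)^{-1}g(t\cdot y)\gamma(t)$ is another section. By uniqueness,
$$g(t\cdot y)=\gamma'(t)\,g(y)\,\gamma(t)^{-1}.\tag{5}$$
At $y=f$ this shows that $g(f)$ carries $h$ to $h'$. It also carries $f$ to $\Phi(f)=f'$, and hence $e$ to $e'$.

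Replacing $\Phi$ by $g(f)^{-1}\Phi$, we may assume that the two triples coincide and $g(f)=1$. Letting $t\to0$ in (5) gives $\gamma(t)g(y)\gamma(t)^{-1}\to1$, so $g(y)\in N$. Both $y$ and $\mathrm{Ad}(g(y))y$ lie in $S$, so (S3) forces $g(y)=1$. Thus $\Phi$ is the identity, as required. □
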